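# THE TIME OF BOOTSTRAP PERCOLATION IN ALL DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $r$-neighbor bootstrap percolation, a healthy vertex becomes infected once $r$ of its neighbors are infected. We ask how many steps a random set of density $p$ takes to infect the grid $[n]^d$. Balister, Bollobás and Smith found the asymptotic answer when $d=r=2$. In higher dimensions, asymptotics have been known only for very dense initial sets. We show that, for all $d\ge r\ge 2$, the time is with high probability

$$(1+o(1))\left(\frac{(d-r+1)!\,\log n}{2\log(1/(1-p))}\right)^{1/(d-r+1)}.$$

This holds for fixed $p$, and for $p\to0$ down to an explicit threshold, which is best possible. We also find the exact rate of decay of the probability that the origin of $\mathbb Z^d$ is healthy at time $t$.

## 1. Introduction

This paper concerns the speed of bootstrap percolation on $d$-dimensional grids. Fix a graph $G$, a threshold $r$ and a set $A\subset V(G)$. Put $A_0=A$ and

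$$A_{t+1}:=A_t\cup\{v\in V(G): v\text{ has at least }r\text{ neighbors in }A_t\}.$$

The vertices of $A_t$ are *infected* at time $t$, and the others are *healthy*. The *percolation time* is $T(G):=\inf\{t:A_t=V(G)\}$, and $A$ *percolates* if this is finite. Throughout, $d\ge r\ge2$ are fixed, each vertex lies in $A$ independently with probability $p\in(0,1)$, and

$$m:=d-r+1,\qquad q:=-\log(1-p).$$

The model is due to Chalupa, Leath and Reich [11], and it is now well understood whether $A$ percolates in $[n]^d$. Schonmann [15] proved that it does so with high probability for every fixed $p$. The order of the critical probability $p_c$, at which the chance of percolation is $1/2$, was found by Aizenman and Lebowitz [1], Cerf and Cirillo [9], and Cerf and Manzo [10]. The sharp result

$$p_c([n]^d,r)=\left(\frac{\lambda(d,r)+o(1)}{\log_{(r-1)}n}\right)^{m}\tag{1}$$

is due to Holroyd [13] for $d=r=2$, to Balogh, Bollobás and Morris [6] for $d=r=3$, and to Balogh, Bollobás, Duminil-Copin and Morris [5] in general. Here $\log_{(j)}$ is the $j$-fold logarithm. The constant $\lambda=\lambda(d,r)\in(0,\infty)$ is an explicit integral defined in [6]; for example, $\lambda(2,2)=\pi^2/18$ and $\lambda(3,3)\approx0.4039$.

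Much less is known about how long percolation takes. Bollobás, Holmgren, Smith and Uzzell [7] (for $r=d$) and Bollobás, Smith and Uzzell [8] (for all $r$) determined $T$ very precisely on the torus $\mathbb Z_n^d$. Their results require $q\gg\log\log n$, so that almost every site is initially infected. For $d=r=2$, Balister, Bollobás and Smith [4] proved that $T\sim\log n/(2q)$ whenever $q=o(\log n)$ and $\liminf p\log\log n>\pi^2/9$. Recently Zhu [16] obtained the order of magnitude of $T(\mathbb Z_n^d)$ for $r=d$, in a certain range of $p$. To our knowledge, the asymptotic value of $T$ has not been found for any $d\ge3$ and any fixed $p$.

We shall determine it for all $d$ and $r$. Set

$$\lambda^*(d,r):=\begin{cases}\lambda(d,r),& r\ge3,\\ d(d-1)\,\lambda(d,2),& r=2.\end{cases}$$

**Theorem 1.** *Let $d\ge r\ge2$, and let $p=p(n)$ satisfy $q=o(\log n)$ and*

$$\liminf_{n\to\infty}\,p^{1/m}\log_{(r)}n>\lambda^*(d,r).$$

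*Then, with high probability,*

$$T([n]^d)=(1+o(1))\left(\frac{m!\,\log n}{2q}\right)^{1/m},\qquad T(\mathbb Z_n^d)=(1+o(1))\left(\frac{m!\,d\log n}{2^dq}\right)^{1/m}.$$

For example, when $d=r=3$ the two times are asymptotic to $\log n/(2q)$ and $3\log n/(8q)$. The case $d=2$ is the result of [4] quoted above.

Behind Theorem 1 is a sharp estimate for the time $\tau$ at which the origin of $\mathbb Z^d$ is infected. Write $\exp_{(j)}$ for the inverse of $\log_{(j)}$, and define

$$L(p,\varepsilon)=L_{d,r}(p,\varepsilon):=\exp_{(r-1)}\big((\lambda(d,r)+\varepsilon)p^{-1/m}\big).$$

Put $L^*:=L$ if $r\ge3$, and $L^*:=L^d$ if $r=2$.

**Theorem 2.** *For every $\varepsilon>0$ there exists $t_0$ such that, for all $p\in(0,1)$ and all integers $t\ge\max\{t_0,L^*(p,\varepsilon)\}$,*

$$\exp\left(-(1+\varepsilon)\frac{2^dqt^m}{m!}\right)\le\mathbb P(\tau>t)\le\exp\left(-(1-\varepsilon)\frac{2^dqt^m}{m!}\right).$$

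Schonmann [15] proved that $\mathbb P(\tau>t)$ decays at least exponentially. The rate of decay, and related rates, were studied in [2, 3, 14]. Theorem 2 shows that for $r=d$ the rate is exactly $2^dq$, for every $p$.

Our last result shows that $\lambda^*$ cannot be reduced in Theorem 1.

**Theorem 3.** *Let $G$ be $[n]^d$ or $\mathbb Z_n^d$, and suppose that*

$$\liminf p^{1/m}\log_{(r-1)}n>\lambda(d,r)\quad\text{and}\quad\limsup p^{1/m}\log_{(r)}n<\lambda^*(d,r).$$

*Then $T(G)/(\log n/q)^{1/m}\to\infty$ in probability. If $r\ge3$ then, with high probability,*

$$\log_{(r-1)}T(G)=(\lambda(d,r)+o(1))\,p^{-1/m}.$$

In this sparse range, [4] also gives $T$ up to a constant factor when $d=2$. We do not obtain that precision for $d\ge3$.

The constants arise as follows. If the set $\{x\in\mathbb Z^m:\|x\|_1\le t\}\times\{0,1\}^{r-1}$ contains no element of $A$, then the origin stays healthy for $t$ steps. This set has about $2^dt^m/m!$ sites, and it was shown in [7, 8] that no substantially smaller set will do. However, exponentially many other sets of comparable size also protect the origin, and a union bound over them is useless unless $p$ is close to $1$.

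To overcome this we use a comparison that resembles one in [6]. There the process is compared with one on a thickened grid of lower dimension, whose outer layers have reduced thresholds, as though everything beyond them were infected. The sharp constant emerges because the thickness may be taken large without changing the essential obstruction. In our comparison the reduced threshold is one. The thickened grid is then a tube, and a tube of any thickness fills unless it contains an empty line.

In [6] the infected walls are supplied by a coupling, whereas we have to find them. We show that a healthy origin gives rise to many disjoint healthy paths, and that at a suitable scale most of their length lies inside tubes with infected walls. This yields about $2^dt^m/m!$ empty sites arranged in long segments, and there are few ways to choose such segments.

Section 2 contains notation and the results we quote. In Section 3 we prove the lower bounds in Theorems 1 and 2. Section 4, the main part of the paper, proves the upper bound in Theorem 2, and Section 5 completes the proofs of Theorems 1 and 3.

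## 2. Tools and notation

Distances are measured in the $\ell^1$ norm $\|\cdot\|$. A *cube of side $\ell$* is a translate of $[\ell]^d$. A *segment of length $a$* consists of $a$ consecutive sites on an axis-parallel line. A set is *empty* if it contains no element of $A$, and *occupied* otherwise. Thus a set of $j$ sites is empty with probability $e^{-qj}$. We write $H_t$ for the set of sites that are healthy at time $t$. Constants may always depend on $d$ and $r$.

A cuboid $R$ is *internally spanned* if $A\cap R$ percolates in the graph induced by $R$. In that case it does so within $|R|$ steps. Let $\eta_{d,r}(\ell)$ be the probability that $[\ell]^d$ is not internally spanned. Note that $\eta_{d-1,1}(\ell)=e^{-q\ell^{d-1}}$.

We use (1) in the following form. Part (a) is Theorem 5 of [6], and part (b) follows from Theorem 1 of [5].

**Theorem 4** ([5, 6]). *Let $\varepsilon,\delta>0$.*

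(a) *There exists $\ell_0$ such that $\eta_{d,r}(\ell)\le\delta$ for all $p$ and all $\ell\ge\max\{\ell_0,L(p,\varepsilon)\}$.*

(b) *If $\varepsilon<\lambda$, $p$ is sufficiently small and $s=\lceil L(p,-\varepsilon)\rceil$, then $\eta_{d,r}(3s)$ and $\eta_{d,r}(4s)$ are at least $1/2$.*

Two elementary properties of $L$ will be used repeatedly. First,

$$q\ge p\ge(\lambda/\log\ell)^m\qquad\text{whenever }\ell\ge L(p,0).\tag{2}$$

Second, if $r\ge3$, $C>0$ and $-\lambda<\varepsilon'<\varepsilon$, then for all sufficiently small $p$,

$$L(p,\varepsilon')^C\le L(p,\varepsilon)\quad\text{and}\quad L_{d-1,r-1}(p,1)^C\le L(p,\varepsilon).\tag{3}$$

For the case $r=2$ of Theorem 3 we need two more known results. One is Harris's inequality [12], that decreasing events are positively correlated. The other is the following.

**Lemma 5** (Aizenman and Lebowitz [1]). *Let $r=2$ and $s\ge2$. If the process in a cuboid $R$ eventually infects a segment of length $s$, then $R$ contains an internally spanned cuboid whose longest side is between $s$ and $3s$.*

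The next observation is immediate from the update rule.

**Observation 6.** *If $x\in H_s$ and $s\ge1$, then all but at most $r-1$ of the neighbors of $x$ lie in $H_{s-1}$.*

When $q\ge1$, the set $A$ may be taken to contain $\lfloor q\rfloor\ge q/2$ independent random sets of density $1-e^{-1}$. This gives the following.

**Observation 7.** *If an increasing event fails with probability $\eta$ when $q=1$, then for $q\ge1$ it fails with probability at most $\eta^{q/2}$.*

We also need the simplest form of the reduction in dimension, which goes back to Schonmann [15].

**Lemma 8.** *Let $Q$ be a cube, and suppose that the process in $Q$ infects some cube of side $k$. Suppose also that every $(d-1)$-dimensional cube of side $k$ in $Q$ is internally spanned for the $(r-1)$-neighbor process. Then $Q$ is internally spanned.*

*Proof.* Translate the infected cube by one step, staying inside $Q$. Each site of the new face has a neighbor in the old cube, so it needs only $r-1$ infected neighbors within the face. Hence the face is infected. Repeating this reaches every site of $Q$. $\square$

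Finally, the finite graphs can be lifted to $\mathbb Z^d$. For $G=\mathbb Z_n^d$, let $\pi:\mathbb Z^d\to G$ be reduction modulo $n$. For $G=[n]^d$, let $\pi$ fold each coordinate by reflections in the points of $\frac12+n\mathbb Z$. In both cases $\pi$ maps the neighbors of $x$ bijectively to those of $\pi(x)$, apart from some that may be mapped to $\pi(x)$ itself. The latter do not affect the update of a healthy site. So the process on $\mathbb Z^d$ started from $\pi^{-1}(A)$ has infected set $\pi^{-1}(A_t)$ at time $t$. For $G=\mathbb Z^d$ we let $\pi$ be the identity.

## 3. A general lower bound

The lower bounds come from explicit empty sets. The first of these is essentially the extremal set of [7, 8]. For $t+1\le y\le n-t$, define

$$V_t:=\Big\{x\in\mathbb Z^d:\sum_{i\le m}|x_i|\le t,\ x_i\in\{0,1\}\text{ for }i>m\Big\},$$

$$U_t(y):=\Big\{x\in[n]^d:|x_1-y|+\sum_{i=2}^m(x_i-1)\le t,\ x_i=1\text{ for }i>m\Big\}.$$

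As $t\to\infty$, we have $|V_t|\sim2^dt^m/m!$ and $|U_t(y)|\sim2t^m/m!$.

**Lemma 9.** *If $V_t$ is empty, then the origin is healthy at time $t$, both in $\mathbb Z^d$ and in $\mathbb Z_n^d$ for $n>2t+2$. If $U_t(y)$ is empty, then $(y,1,\dots,1)$ is healthy at time $t$ in $[n]^d$.*

*Proof.* A site of $V_{s-1}$ has only $r-1$ neighbors outside $V_s$, one in each of the last $r-1$ directions. By induction, $V_{t-s}\subset H_s$ for $0\le s\le t$. The same argument applies to $U_t(y)$. $\square$

**Proposition 10.** *The lower bounds in Theorems 1 and 2 hold.*

*Proof.* For Theorem 2, note that $\mathbb P(\tau>t)\ge e^{-q|V_t|}$.

For Theorem 1, fix a small $\varepsilon>0$, and let $t$ be $1-\varepsilon$ times the claimed time, rounded down. The hypotheses give $t\to\infty$ and $t=n^{o(1)}$. The torus contains $n^{d-o(1)}$ disjoint translates of $V_t$, each empty with probability at least $n^{-(1-\varepsilon/2)d}$. The grid contains $n^{1-o(1)}$ disjoint sets $U_t(y)$, each empty with probability at least $n^{-(1-\varepsilon/2)}$. In either case one of these sets is empty with high probability, and then $T>t$. $\square$

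## 4. Sites that are infected late

In this section we prove the following bound, which takes the boundary into account. For $x\in[n]^d$, let $j(x)$ be the number of coordinates $i$ with $2t<x_i\le n-2t$. In $\mathbb Z^d$ and $\mathbb Z_n^d$, put $j(x)=d$.

**Theorem 11.** *For every $\varepsilon>0$ there exists $t_0$ such that the following holds. Let $p\in(0,1)$, let $t\ge\max\{t_0,L^*(p,\varepsilon)\}$, and let $G$ be $\mathbb Z^d$, or $\mathbb Z_n^d$ or $[n]^d$ with $n\ge10t$. Then, for every site $x$ of $G$,*

$$\mathbb P(x\in H_t)\le\exp\left(-(1-\varepsilon)\frac{2^{j(x)}qt^m}{m!}\right).$$

In Section 4.1 we prove a crude estimate, which has the right order in the exponent. Sections 4.2 and 4.3 are deterministic, and will allow us to turn it into a sharp one.

### 4.1. Filling a block

We begin with a doubling argument, of a kind also used in [4, 16].

**Lemma 12.** *For every $\varepsilon>0$ there exist $c,\ell_0>0$ such that*

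$$\eta_{d,r}(\ell)\le\exp(-cq\ell^m)$$

*for all $p$ and all $\ell\ge\max\{\ell_0,L(p,\varepsilon)^{3d}\}$.*

*Proof.* We use induction on $r$, with $m$ fixed. By Observation 7 we may assume that $q\le1$. Write $\eta=\eta_{d,r}$, and let $\ell_1$ be the maximum of $\lceil L(p,\varepsilon)\rceil$ and a large constant. For some constant $c'\in(0,1]$ and all $\ell\ge\ell_1$,

$$\eta(\ell)\le\exp(-2^{m+1}),\qquad \eta_{d-1,r-1}(\ell)\le\exp(-c'q\ell^m),\qquad q\ell^m\ge\sqrt\ell.$$

The first bound is Theorem 4(a), and the third follows from (2). The second is trivial if $r=2$, and otherwise follows from (3) and the induction hypothesis.

Put $c=3^{-m}c'/2$. Let $\ell\ge2\ell_1$ and $k=\lfloor\ell/2\rfloor$. Since $[\ell]^d$ contains $2^d$ disjoint cubes of side $k$, Lemma 8 gives

$$\eta(\ell)\le\eta(k)^{2^d}+d\ell^d\exp(-c'qk^m)\le\eta(k)^{2^d}+\tfrac12\exp(-cq\ell^m).\tag{4}$$

We claim that $\eta(\ell)\le e^{-\varphi(\ell)}$ for all $\ell\ge\ell_1$, where

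$$\varphi(\ell):=\min\{cq\ell^m,(\ell/\ell_1)^{m+1/2}\}\ge1.$$

This holds for $\ell<2\ell_1$, since then $\varphi(\ell)\le2^{m+1}$. For larger $\ell$, since $d\ge m+1$ and $k$ is large,

$$\varphi(\ell)\le(\ell/k)^{m+1/2}\varphi(k)\le\tfrac34\,2^d\varphi(k).$$

By induction on $\ell$, we get $\eta(k)^{2^d}\le e^{-\varphi(\ell)-1}$, and the claim follows from (4). Finally, $\varphi(\ell)=cq\ell^m$ once $\ell\ge\ell_1^{2m+1}$, and $2m+1<3d$. $\square$

We next choose two scales. We shall work with blocks of side $b$, and look for empty segments of length $a$.

**Lemma 13.** *For every $\varepsilon>0$ there exist $\kappa\in(0,1)$ and $c,t_0>0$ such that the following holds for $t\ge\max\{t_0,L^*(p,\varepsilon)\}$. There are integers $a,b$ with*

$$a\mid b,\qquad a\ge t^\kappa,\qquad \max\{ab,\,b^{r-1}\}\le t^{1-\kappa},\tag{5}$$

*such that, with probability at least $1-\exp(-cqb^m)$, the process in $[b]^d$ infects all of $[b]^d$ within $t^{1-\kappa}$ steps.*

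*Proof.* If $r\ge3$, take $\kappa=1/(4d)$ and $a=b=\lfloor t^{1/(2d)}\rfloor$. By (3), we have $b\ge L(p,\varepsilon/2)^{3d}$ when $t_0$ is large. The result follows from Lemma 12, since $b^d\le t^{1-\kappa}$.

Now let $r=2$, so that $m=d-1$. Choose $0<\kappa<1/(10d)$ with $\lambda+\varepsilon/2\le(1-6\kappa)(\lambda+\varepsilon)$. Then $L(p,\varepsilon/2)\le t^{(1-6\kappa)/d}$. Choose integers $a\mid h\mid b$, depending only on $t$ and $\kappa$, with

$$a=\lceil t^\kappa\rceil,\qquad h\sim t^{(1-5\kappa)/d},\qquad b\sim t^{1-3\kappa}.$$

These satisfy (5), and $h^d\le b$. By Observation 7 we may assume that $q\le1$.

Partition $[b]^d$ into $N=(b/h)^d\ge b^m$ cubes of side $h$. By Theorem 4(a), each fails to be internally spanned with probability at most $e^{-4}$. So at least half of them are internally spanned, except with probability at most $2^Ne^{-2N}\le\exp(-b^m)$.

Subdivide these cubes into *cells* of side $a$. Call a cell *obstructed* if one of its $da$ layers of dimension $d-1$ is empty. By (2), $qa\gg\log t$. Hence the probability that at least $N'=\lceil(b/a)^m/(4d)\rceil$ cells are obstructed is at most

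$$\big(b^d\,da\,e^{-qa^m}\big)^{N'}\le\exp\big(-qb^m/(8d)\big).$$

Suppose that neither exceptional event occurs. At most a quarter of the cells share an axis-parallel row of cells with an obstructed cell. So there is a cell, inside an internally spanned cube of side $h$, such that none of the $d$ rows through it contains an obstructed cell. This cell is infected by time $h^d$.

An unobstructed cell adjacent to an infected cell fills, layer by layer, within $da^2$ steps. So the $d$ rows are infected within a further $dab$ steps. They contain $d$ full axis-parallel lines through a common site $z$. Every site off these lines has two neighbors closer to $z$, so another $db$ steps infect $[b]^d$. The total time is $O(t^{1-2\kappa})$, as required. $\square$

### 4.2. Cones

In Sections 4.2 and 4.3 we consider the process on $\mathbb Z^d$ with an arbitrary deterministic initial set. Fix $\kappa\in(0,1)$ and $B\ge1$, let $t$ be large, and let $a,b$ satisfy (5). Put

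$$W:=[-t,t]^d,\qquad t_1:=\lfloor t^{1-\kappa}\rfloor,\qquad u:=\lceil t^{1-\kappa/(2d)}\rceil,$$

so that $t_1\ll u\ll t$. Partition $\mathbb Z^d$ into *blocks*, using any translate of the standard grid of cubes of side $b$. A block is *slow* if it meets $W$ and contains a site of $H_{t_1}$. Our standing assumption is that

$$0\in H_t\quad\text{and at most }B(t/b)^m\text{ blocks are slow.}\tag{6}$$

In particular, by (5),

$$|W\cap H_{t_1}|\le Bb^{r-1}t^m\le Bt^{m+1-\kappa}.\tag{7}$$

**Definition.** Let $y\in\mathbb Z^d$, $S\subset[d]$ and $\xi\in\{-1,1\}^S$. The *cone* with *apex* $y$, directions $S$ and signs $\xi$ is

$$C(y,S,\xi):=\Big\{y+\sum_{i\in S}n_i\xi_ie_i: n_i\in\{0,1,2,\dots\}\Big\}.$$

Its dimension is $|S|$. The *forward neighbors* of a site $x$ in this cone are the sites $x+\xi_ie_i$ with $i\in S$.

The first lemma is a variant of the counting used for the extremal problem in [7, 8]. We need it to produce disjoint cones, and not just distinct sites.

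**Lemma 14.** *Let $C$ be a cone of dimension $j$ with apex $y$, let $0\le k\le j$, and let $s\ge0$. Suppose that $y\in P\subset C$, and that every $x\in P$ with $\|x-y\|<s$ has at least $k$ forward neighbors in $P$.*

*Then $C$ contains $\binom{s+k}{k}$ pairwise disjoint cones of dimension $j-k$, with signs inherited from $C$. Their apexes $z$ lie in $P$, satisfy $\|z-y\|\le s$, and*

$$\sum_z\big(s-\|z-y\|\big)=\binom{s+k}{k+1}.$$

*Proof.* If $k=0$, take $C$ itself. If $s=0$, take any face of $C$ of dimension $j-k$. Otherwise, write $C=C(y,S,\xi)$ and choose a forward neighbor $y'=y+\xi_ie_i\in P$. Then $C$ is the disjoint union of $C(y',S,\xi)$ and $C(y,S\setminus\{i\},\xi)$. The intersections of $P$ with these two cones satisfy the hypothesis with parameters $(s-1,k)$ and $(s,k-1)$, respectively. The result follows by induction and Pascal's identity. $\square$

The next lemma accounts for the factor $2^d$.

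**Lemma 15.** *If $t$ is sufficiently large and (6) holds, then there are $2^d$ pairwise disjoint cones of dimension $d$, whose apexes $y$ satisfy $\|y\|\le du$ and $y\in H_{t-du}$.*

*Proof.* Say that a *region of level $j$* is a set

$$R(y,S,\xi):=\{x\in\mathbb Z^d:\xi_i(x_i-y_i)\ge0\text{ for all }i\in S\},$$

where $|S|=j$, $\|y\|\le ju$ and $y\in H_{t-ju}$. The whole of $\mathbb Z^d$ is a region of level $0$, and a region of level $d$ is a cone of the required type. So it is enough to show that a region of level $j<d$ contains two disjoint regions of level $j+1$.

Write $\theta(x):=t-ju-\|x-y\|$, and let $P$ be the set of $x\in C(y,S,\xi)$ with $\|x-y\|\le u$ and $x\in H_{\theta(x)}$. We claim that some $x\in P$ with $\|x-y\|<u$ has a neighbor $x+\sigma e_k\in H_{\theta(x)-1}$, where $k\notin S$ and $\sigma\in\{-1,1\}$.

Suppose not. By Observation 6, each $x\in P$ with $\|x-y\|<u$ then has at least

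$$j-\big(r-1-2(d-j)\big)=m+d-j\ge m+1$$

forward neighbors in $P$. This is impossible if $j\le m$. Otherwise, since $m+1\le d$, Lemma 14 gives

$$|P|\ge\binom{u+m+1}{m+1}\ge\frac{t^{m+1-\kappa/2}}{(m+1)!}.$$

As $P\subset W\cap H_{t_1}$, this contradicts (7), and the claim follows.

Now add $k$ to $S$. Take one region with base point $x+\sigma e_k$ and sign $\xi_k=\sigma$, and another with base point $x$ and sign $\xi_k=-\sigma$. These have level $j+1$, are disjoint, and lie in $R(y,S,\xi)$. $\square$

### 4.3. Filling a tube

We now introduce our thickened structure. As in [6], its threshold varies from site to site.

**Definition.** The *tube* $D(a,k)$ is the subgraph of $\mathbb Z^r$ induced by

$$[a]\times\{v\in\{0,1,2,\dots\}^{r-1}:\|v\|\le k\},$$

with threshold $1$ at the sites with $\|v\|=k$, and threshold $r$ elsewhere. Its *lines* are the sets $[a]\times\{v\}$. Its *wall* consists of the sites $(x,v)$ with $x\in[a]$, $v\ge0$ and $\|v\|=k+1$.

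A site with $\|v\|=k$ has $r-1$ neighbors in the wall. So, once the wall of a copy of $D(a,k)$ in $\mathbb Z^d$ is infected, the $r$-neighbor process there dominates the process on the tube.

**Lemma 16.** *If every line of $D(a,k)$ is occupied, then $D(a,k)$ is completely infected within $(k+1)a$ steps.*

*Proof.* The lines with $\|v\|=k$ fill within $a$ steps. Once all lines with $\|v\|=h+1$ are infected, each site with $\|v\|=h$ needs only one more infected neighbor. So the lines with $\|v\|=h$ fill within a further $a$ steps. $\square$

A *slice* is a translate of an $r$-dimensional coordinate sublattice of $\mathbb Z^d$. The next lemma is the key step of the proof.

**Lemma 17.** *Let $\delta\in(0,1)$, and let $t$ be sufficiently large. Let $C$ be a cone of dimension $r$ with apex $y$, and let $s\ge0$ satisfy $\|y\|+s\le t-2u$ and $y\in H_{s+2u}$. Let $M$ be the number of slow blocks meeting the slice $\Sigma$ that contains $C$.*

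*Then $C\cap W$ contains pairwise disjoint empty segments of length $a$, which together have at least*

$$(1-\delta)s-\delta bM-u$$

*sites.*

*Proof.* Choose coordinates on $\Sigma$ so that all signs of $C$ are positive. By Observation 6, we have the following fact.

$(\ast)$ For each $x\in\Sigma\cap H_h$, each $n\le h$ and each choice of $r$ signs, there is a path of $n$ steps from $x$ in $\Sigma\cap H_{h-n}$ that is monotone in every coordinate, with those signs.

In particular, there is an increasing path $v_0=y,v_1,\dots,v_s$ in $C\cap H_{2u}$. Let $\Gamma$ be its vertex set, and note that $\|v_j-v_{j'}\|=|j-j'|$.

Fix integers $K\ge\max\{r+1,2/\delta\}$ and $J\ge14rK/\delta$. The *scales* are the numbers

$$w=4rb\,(12K)^h,\qquad 0\le h<J.$$

By (5), every scale satisfies $3Kwa\le u-t_1$ when $t$ is large.

Given a scale $w$, put $\ell=Kw$. A *station* is a multiple $j$ of $\ell$ with $\ell\le j\le s-\ell$. It is *isolated* if every site of $\Sigma\cap H_u$ within distance $2\ell$ of $v_j$ lies within distance $w$ of $\Gamma$.

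**Claim 1.** *At some scale, at most $\delta bM/\ell$ stations are not isolated.*

*Proof.* Suppose that the station $j$ is not isolated at scale $w$. Choose $x\in\Sigma\cap H_u$ within distance $2\ell$ of $v_j$, and at distance more than $w$ from $\Gamma$. By $(\ast)$, there is an increasing path of $w/2$ steps from $x$ in $\Sigma\cap H_{t_1}$, and this path lies in $W$. A block contains at most $rb$ of its sites, so the path meets at least $w/(2rb)$ blocks, all of them slow. Charge these blocks to the pair $(w,j)$.

If $Q$ is such a block, then $Q\cap\Sigma$ has diameter less than $rb\le w/4$. So every site of $Q\cap\Sigma$ is within distance $3\ell$ of $v_j$, and

$$w/4<\operatorname{dist}(Q\cap\Sigma,\Gamma)\le3Kw.$$

These intervals are disjoint for different scales, so $Q$ is charged at only one scale. Any two stations to which it is charged differ by at most $6\ell$, so it is charged at most $7$ times.

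Writing $n_w$ for the number of stations that are not isolated at scale $w$, we obtain $\sum_wn_ww/(2rb)\le7M$. Hence some scale satisfies $n_wKw\le14rKbM/J\le\delta bM$. $\square$

Fix the scale given by Claim 1.

**Claim 2.** *If the station $j$ is isolated, then $C$ contains $(\ell-2w)/a$ disjoint empty segments of length $a$, whose sites $x$ all satisfy $j\le\|x-y\|<j+\ell$.*

*Proof.* Put $z=v_j$, and choose a coordinate $i$ of $\Sigma$ with

$$z_i-(v_{j-\ell})_i\ge\ell/r>w.$$

For $x\in\Sigma$, let $\rho(x):=\sum_{k\ne i}(x_k-z_k)$. We first show that the path continues almost parallel to $e_i$, in the sense that

$$\rho(v_{j+\ell})\le w.\tag{8}$$

Apply $(\ast)$ to $z$, with sign $+$ in coordinate $i$ and sign $-$ in the others. This gives $x\in\Sigma\cap H_u$ with $\|x-z\|=\ell+w$, $x_i\ge z_i$ and $\rho(x)\le0$. Since $j$ is isolated, $\|x-v_{j'}\|\le w$ for some $j'$, and necessarily $|j'-j|\ge\ell$. If $j'\le j-\ell$, then $x_i-(v_{j'})_i>w$ by the choice of $i$, which is impossible. So $j'\ge j+\ell$, and

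$$\rho(v_{j+\ell})\le\rho(v_{j'})\le\rho(x)+w\le w.$$

This proves (8). It follows that $(v_{j+\ell})_i\ge z_i+\ell-w$.

Now consider

$$D:=\{x\in\Sigma: x\ge z,\ x_i-z_i<\ell-2w,\ \rho(x)\le2w\},$$

where $x\ge z$ is meant coordinatewise. This is a copy of $D(\ell-2w,2w)$ inside $C$, and its sites satisfy $j\le\|x-y\|<j+\ell$.

We claim that its wall is infected at time $u$. Let $x$ be a site of the wall, so that $\rho(x)=2w+1$ and $\|x-z\|\le\ell$. If $j'\le j+\ell$, then $\rho(x)-\rho(v_{j'})>w$, by (8). If $j'>j+\ell$, then

$$(v_{j'})_i-x_i\ge(\ell-w)-(\ell-2w-1)>w.$$

Thus $x$ is at distance more than $w$ from $\Gamma$. Since $j$ is isolated, $x\notin H_u$, as claimed.

Recall that $a$ divides $w$, and cut $D$ into $(\ell-2w)/a$ copies of $D(a,2w)$. By (8), each copy contains a site of $\Gamma$, which is healthy at time $2u$. If all the lines of a copy were occupied, then by Lemma 16 the copy would be infected by time $u+(2w+1)a\le2u$. So each copy contains an empty line, which is a segment of length $a$. $\square$

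There are at least $s/\ell-2$ stations. By Claim 2, the segments from different isolated stations are disjoint and lie in $W$. By Claim 1, together they have at least

$$\Big(1-\frac2K\Big)\big(s-2\ell-\delta bM\big)\ge(1-\delta)s-\delta bM-u$$

sites. $\square$

We can now combine the last two subsections.

**Lemma 18.** *Let $\varepsilon>0$, and let $t$ be sufficiently large in terms of $\varepsilon$, $\kappa$ and $B$. If (6) holds, then $W$ contains at least $(1-\varepsilon)2^dt^m/(m!\,a)$ pairwise disjoint empty segments of length $a$.*

*Proof.* Let $C$ be one of the $2^d$ cones given by Lemma 15, with apex $y$, and put $s=t-(d+2)u$. Let

$$P:=\{x\in C:\|x-y\|\le s\text{ and }x\in H_{t-du-\|x-y\|}\}.$$

By Observation 6, each $x\in P$ with $\|x-y\|<s$ has at least $m$ forward neighbors in $P$. Apply Lemma 14 with $k=m-1$. We obtain $O(t^{m-1})$ disjoint cones in $C$, each of dimension $r$. For each apex $z$, put $s_z:=s-\|z-y\|$. Then

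$$z\in H_{s_z+2u},\qquad\|z\|+s_z\le t-2u,\qquad\sum_zs_z=\binom{s+m-1}{m}\ge\frac{s^m}{m!}.$$

Two cones of dimension $r$ with the same signs in the same slice must intersect. So our cones lie in distinct slices. Let $M_z$ be the number of slow blocks meeting the slice of the cone with apex $z$. Each block meets $\binom drb^{m-1}$ slices, and so (6) gives

$$\sum_zbM_z\le2^db^m\cdot B(t/b)^m=2^dBt^m.$$

Now apply Lemma 17 to each of these cones. We find disjoint empty segments in $C\cap W$ with a total of at least

$$(1-\delta)\frac{s^m}{m!}-\delta\,2^dBt^m-O(ut^{m-1})\ge(1-\varepsilon)\frac{t^m}{m!}$$

sites, provided that $\delta$ is small and $t$ is large. Summing over the $2^d$ disjoint cones $C$ completes the proof. $\square$

### 4.4. Proofs of Theorems 11 and 2

*Proof of Theorem 11.* We may assume that $\varepsilon<1$. Let $\kappa,c,a,b$ be given by Lemma 13, and put $B=\max\{1,2^{2d+1}/c\}$. By (2) and (5), $qa\gg\log t$.

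Lift the process to $\mathbb Z^d$, and translate so that $x$ becomes the origin. Write $j=j(x)$. The map $\pi$ is at most $2^{d-j}$-to-one on $W$.

If $G=[n]^d$, then at most one mirror hyperplane in each direction passes through $[-2t,2t]^d$. Choose the grid of blocks so that these hyperplanes run between blocks. Then, for each choice of $G$, the blocks meeting $W$ are mapped isomorphically to cubes of $G$. Any two images are equal or disjoint, and at most $2^d$ blocks have the same image.

Suppose first that more than $B(t/b)^m$ blocks are slow. Then at least $N=\lceil2^{-d}B(t/b)^m\rceil$ disjoint images fail to have the property in Lemma 13. The probability of this is at most

$$(5t)^{dN}\exp(-cqb^mN)\le\exp(-cqb^mN/2)\le\exp(-2^dqt^m).\tag{9}$$

Otherwise, if $x\in H_t$, then (6) holds. By Lemma 18, $W$ contains

$$N'=\big\lceil(1-\varepsilon/4)\,2^dt^m/(m!\,a)\big\rceil$$

disjoint empty segments of length $a$. There are at most $(d(3t)^d)^{N'}$ choices for these segments, and the image of their union has at least $2^{j-d}aN'$ sites. So this event has probability at most

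$$\big(d(3t)^d\big)^{N'}\exp(-2^{j-d}qaN')\le\exp\left(-(1-\varepsilon/2)\frac{2^jqt^m}{m!}\right),\tag{10}$$

where we again used $qa\gg\log t$. Since $qt^m$ is large, the sum of (9) and (10) is at most the claimed bound. $\square$

*Proof of Theorem 2.* The lower bound is part of Proposition 10. The upper bound is Theorem 11 for $G=\mathbb Z^d$. $\square$

## 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* By Proposition 10, only the upper bounds remain. Fix $\gamma>0$, and let $t$ be $1+\gamma$ times the claimed time, rounded up. Then $t\to\infty$ and $t=n^{o(1)}$.

We first check that $t\ge L^*(p,\varepsilon)$ when $\varepsilon$ is small and $n$ is large. If $p\ge1/2$, then $L^*(p,\varepsilon)$ is bounded. If $p<1/2$, then $t=\Omega((\log n)^{1/m})$, and there are two cases. For $r\ge3$, the hypothesis on $p$ gives $L^*(p,\varepsilon)=(\log n)^{o(1)}$. For $r=2$ we have $\lambda^*=dm\lambda$, so the hypothesis gives

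$$L^*(p,\varepsilon)=\exp\big(d(\lambda+\varepsilon)p^{-1/m}\big)\le(\log n)^{(1-\gamma')/m}$$

for some fixed $\gamma'>0$. Thus Theorem 11 applies. We also take $\varepsilon$ so small that $(1-\varepsilon)(1+\gamma)\ge1+\gamma/2$.

On the torus, each site is healthy at time $t$ with probability at most $n^{-(1+\gamma/2)d}$. The union bound gives $T\le t$ with high probability.

In $[n]^d$, there are at most $n^{j+o(1)}$ sites with $j(x)=j$. Each is healthy at time $t$ with probability at most $n^{-(1+\gamma/2)2^{j-1}}$. Since $2^{j-1}\ge\max\{j,1/2\}$ for all integers $j\ge0$, the union bound again gives $T\le t$ with high probability. $\square$

*Proof of Theorem 3.* The hypotheses imply that $p\to0$. Fix a small $\varepsilon>0$, and put $s=\lceil L(p,-\varepsilon)\rceil$. Then $1/q=s^{o(1)}$, and the first hypothesis gives $s=o(n)$. We shall use the fact that the state of a site at time $t$ depends only on the initial states within distance $t$ of it.

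*Case 1: $r\ge3$.* Let $Q\subset G$ be a cube of side $3s$, and let $Q'$ be its central cube of side $s$. The event $Q'\subset A_s$ depends only on $A\cap Q$. If it holds, then by Lemma 8 either $Q$ is internally spanned, or some $(d-1)$-dimensional cube of side $s$ in $Q$ is not internally spanned for the $(r-1)$-neighbor process. By Theorem 4(b), Lemma 12 and (3),

$$\mathbb P(Q'\subset A_s)\le\tfrac12+d(3s)^d\,\eta_{d-1,r-1}(s)\le\tfrac23.$$

The number of disjoint cubes $Q$ in $G$ tends to infinity, so $T>s$ with high probability. The second hypothesis and (3) give $\log n=s^{o(1)}$ when $\varepsilon$ is small. Hence $s\gg(\log n/q)^{1/m}$.

For the upper bound, put $t=\lceil L(p,\varepsilon)\rceil$. The first hypothesis gives $t=n^{o(1)}$ when $\varepsilon$ is small. By Theorem 11, each site is healthy at time $t$ with probability at most $\exp(-qt^m/(2m!))\le n^{-2d}$. Thus $s<T\le t$ with high probability. Since $\varepsilon$ was arbitrary, the formula for $\log_{(r-1)}T$ follows.

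*Case 2: $r=2$.* For a cube $Q$ of side $4s$, let $E(Q)$ be the event that $Q$ contains an internally spanned cuboid with a side of length at least $s$.

Suppose that $E(Q)$ holds, and that every segment of length $s$ in $Q$ is occupied. An occupied segment that lies alongside an infected one becomes infected. So the infection fills a slab of thickness $s$ across $Q$, and then each remaining layer in turn. Thus $Q$ is internally spanned, and Theorem 4(b) gives

$$\mathbb P(E(Q))\le\tfrac12+d(4s)^de^{-qs}\le\tfrac23.$$

Put $\delta=3^{-d}\varepsilon/(4\lambda)$ and $t=s\lfloor(\delta\log n)^{1/d}\rfloor$, and let $R\subset G$ be a cube of side $3t$. We may choose at most $(3t/s)^d$ cubes $Q\subset R$ of side $4s$, such that every cuboid in $R$ with sides at most $3s$ lies in one of them. By Harris's inequality, the probability that none of the corresponding events $E(Q)$ holds is at least

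$$3^{-(3t/s)^d}\ge n^{-\varepsilon/(2\lambda)}.$$

If none holds, then by Lemma 5 the central cube of side $t$ in $R$ is not contained in $A_t$.

The first hypothesis gives $s\le2n^{1-\varepsilon/\lambda}$, so $G$ contains at least $n^{\varepsilon/\lambda}$ disjoint cubes $R$. Hence $T>t$ with high probability.

Finally, the second hypothesis gives $s\ge(\log n)^{(1+\gamma)/(dm)}$ for some fixed $\gamma>0$, provided that $\varepsilon$ is small. Since $1/m-1/d=1/(dm)$, we conclude that

$$\frac{t}{(\log n/q)^{1/m}}\ge\frac{s^{1-o(1)}}{(\log n)^{1/(dm)}}\to\infty.\qquad\square$$

## References

[1] Aizenman, M. and Lebowitz, J. L. (1988). Metastability effects in bootstrap percolation. *J. Phys. A* **21** 3801–3813.

[2] Andjel, E. D. (1993). Characteristic exponents for two-dimensional bootstrap percolation. *Ann. Probab.* **21** 926–935.

[3] Andjel, E. D., Mountford, T. S. and Schonmann, R. H. (1995). Equivalence of exponential decay rates for bootstrap percolation like cellular automata. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 13–25.

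[4] Balister, P., Bollobás, B. and Smith, P. (2016). The time of bootstrap percolation in two dimensions. *Probab. Theory Related Fields* **166** 321–364.

[5] Balogh, J., Bollobás, B., Duminil-Copin, H. and Morris, R. (2012). The sharp threshold for bootstrap percolation in all dimensions. *Trans. Amer. Math. Soc.* **364** 2667–2701.

[6] Balogh, J., Bollobás, B. and Morris, R. (2009). Bootstrap percolation in three dimensions. *Ann. Probab.* **37** 1329–1380.

[7] Bollobás, B., Holmgren, C., Smith, P. and Uzzell, A. J. (2014). The time of bootstrap percolation with dense initial sets. *Ann. Probab.* **42** 1337–1373.

[8] Bollobás, B., Smith, P. and Uzzell, A. J. (2015). The time of bootstrap percolation with dense initial sets for all thresholds. *Random Structures Algorithms* **47** 1–29.

[9] Cerf, R. and Cirillo, E. N. M. (1999). Finite size scaling in three-dimensional bootstrap percolation. *Ann. Probab.* **27** 1837–1850.

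[10] Cerf, R. and Manzo, F. (2002). The threshold regime of finite volume bootstrap percolation. *Stochastic Process. Appl.* **101** 69–82.

[11] Chalupa, J., Leath, P. L. and Reich, G. R. (1979). Bootstrap percolation on a Bethe lattice. *J. Phys. C* **12** L31–L35.

[12] Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56** 13–20.

[13] Holroyd, A. E. (2003). Sharp metastability threshold for two-dimensional bootstrap percolation. *Probab. Theory Related Fields* **125** 195–224.

[14] Mountford, T. S. (1992). Rates for the probability of large cubes being non-internally spanned in modified bootstrap percolation. *Probab. Theory Related Fields* **93** 159–167.

[15] Schonmann, R. H. (1992). On the behavior of some cellular automata related to bootstrap percolation. *Ann. Probab.* **20** 174–193.

[16] Zhu, F. (2025). The time of bootstrap percolation in high dimensions. Preprint, arXiv:2505.11410.
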